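\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\fS}{\mathfrak S}\newcommand{\var}{\varepsilon}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\limone}{\varprojlim\nolimits^1}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
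\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}
\begin{document}
\title{\bf The Analytic Cohomology Groups of the Loop Space of Projective
Space\thanks{2020 Mathematics Subject Classification 32C35, 46G20, 58B12, 58D15}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the complex Banach manifold $L\bP_n$ of $C^k$ or $W^{k,p}$ loops in
complex projective space. We compute the sheaf cohomology groups
$H^q(L\bP_n,\cO)$ for all $n$ and $q$. Up to phantoms, that is, classes that
vanish on every member of an exhaustion, a class is determined by
distributions on configuration spaces of particles on the circle. The
particles have mass $1$ or $n$, their total mass is $q$, and no point may
carry mass greater than $n$. It follows that the groups are infinite
dimensional for every $q\geq1$. Nonzero phantoms exist precisely when $q>n$,
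and then the groups are not Hausdorff.
\end{abstract}

\section{Introduction}

Fix $n\geq1$ and a regularity class $C^k$ or $W^{k,p}$, where $k=1,2,\ldots$
and $1\leq p<\infty$. The maps $S^1=\bR/\bZ\to\bP_n$ of this class form a
complex Banach manifold $X=L\bP_n$. Lempert and Zhang computed the Dolbeault
group $H^{0,1}(L\bP_1)$ in \cite{LZ}, and found that it consists of local
functionals. The computation of the higher groups of $L\bP_n$ is proposed as a
goal in the Introduction of \cite{L2}. In this paper we compute the sheaf
cohomology groups $H^q(X,\cO)$ for all $n$ and $q$.

To state the result, let $D$ be the Banach space of complex one--forms on
$S^1$ of class $C^{k-1}$, resp.~$W^{k-1,p}$. Given integers $a,m\geq0$ and
$d=(d_1,\ldots,d_m)$ with all $d_i>n$, put $r=a+\sum d_i$ and write the points
of $(S^1)^r$ as
$$
(s_1,\ldots,s_a,t^1,\ldots,t^m),\qquad s_i\in S^1,\quad t^i\in(S^1)^{d_i}.
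$$
Let $\Delta$ be the set where each $t^i$ is on the diagonal of $(S^1)^{d_i}$.
We view a point of $\Delta$ as a configuration on $S^1$ of $a$ light particles
$s_i$, of mass $1$, and $m$ heavy particles $t^i$, of mass $n$. Let
$\Delta_0\subset\Delta$ consist of the configurations in which some point of
$S^1$ carries total mass $>n$. A bounded $r$--linear form on $D$ is determined
by its Schwartz kernel, a distribution on $(S^1)^r$. We denote by $\cD^{a,d}$
the space of distributions on $(S^1)^r\setminus\Delta_0$ that are supported in
$\Delta$ and agree locally with such kernels. Finally, put
$$
H_j=H^n\big(\bP_n,(T^*\bP_n)^{\otimes j}\big).
$$
This is a finite dimensional representation of the symmetric group $\fS_j$,
known from Bott's theorem \cite{B}.

A {\sl symbol} of degree $q$ is a family
$$
\varphi_{a,d}\in H_{d_1}\otimes\ldots\otimes H_{d_m}\otimes\cD^{a,d},
\qquad a+nm=q,
$$
with the following symmetries. It is alternating in $s_1,\ldots,s_a$. It is
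invariant when $\fS_{d_i}$ acts simultaneously on $H_{d_i}$ and on $t^i$. It
is multiplied by $(-1)^n$ when two heavy particles are interchanged, along
with their $d_i$ and $H_{d_i}$. Symbols of degree $q$ form a vector space
$\Sigma^q$. A symbol is {\sl finite} if only finitely many $\varphi_{a,d}$ are
nonzero.

A cohomology class on $X$ is a {\sl phantom} if $X$ is the union of an
increasing sequence of open sets on each of which the class vanishes. We write
$\Ph^q\subset H^q(X,\cO)$ for the set of phantoms.

\begin{thm}\label{main}
(a) For every $q\geq0$ there is a linear map
$\sigma\colon H^q(X,\cO)\to\Sigma^q$ whose kernel is $\Ph^q$ and whose range
contains all finite symbols. It is equivariant under smooth diffeomorphisms of
$S^1$.

(b) $\Ph^q=0$ if and only if $q\leq n$. When $q>n$, the topology of \cite{L1}
on $H^q(X,\cO)$ is not Hausdorff.

(c) For $W^{1,p}$ loops $\cD^{a,d}=0$ unless all $d_i\leq p$. Hence in this
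case $H^q(X,\cO)/\Ph^q\approx\Sigma^q$.
\end{thm}

Heavy particles are absent if $q<n$, and also for $W^{1,p}$ loops with
$p<n+1$. Thus the theorem has the following consequence.

\begin{corr}
$H^q(X,\cO)$ is infinite dimensional for every $q\geq1$. If $q<n$, it is
isomorphic to the space of bounded alternating $q$--linear forms on $D$. For
$W^{1,p}$ loops with $p<n+1$, and any $q$, the quotient $H^q(X,\cO)/\Ph^q$ is
isomorphic to the space of alternating distributions on
$$
\{s\in(S^1)^q\colon\text{no $n+1$ of the $s_i$ coincide}\}
$$
that are locally kernels of bounded $q$--linear forms on $L^p$.
\end{corr}

Theorem \ref{main} will be derived from a more precise result, Theorem
\ref{exact}. It identifies both $\Ph^q$ and $H^q(X,\cO)/\Ph^q$, in all our
regularity classes, in terms of explicit spaces of holomorphic functions, and
it provides cocycles for the classes on an exhaustion of $X$. We do not
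translate that description into a growth condition on infinite symbols. Our
isomorphisms are those of vector spaces. We do not treat $C^\infty$ loops,
higher Dolbeault groups, or targets other than $\bP_n$.

The closest earlier work is \cite{LZ}. When $n=q=1$, the space $\Sigma^1$ is
the product of $D^*$ and, for $j\geq2$, of the $(2j-1)$--dimensional $H_j$
tensored with the symmetric $j$--linear forms on $D$ supported on the
diagonal. These factors are the isotypical subspaces found there. Holomorphic
functions on loop spaces of rationally connected manifolds are studied in
\cite{LS}, and line bundles on $L\bP_1$ in \cite{Z}.

Several ideas in the proof come from elsewhere. Computing sheaf cohomology
from a relative holomorphic de Rham complex follows \cite{EGW}. Approximating
the cohomology of a mapping space through finite subsets of the source is a
familiar device in topology, see \cite{An,V,W}, and the diagonal filtration of
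\cite{GF} is of the same nature. In our situation the approximation converges
because of a Banach space version of the cohomological edge of the wedge
theorem, cf.~\cite{KKK}. We prove that version with Carleman's quenching
functions, cf.~\cite{Ai}.

Section 2 sets up notation. In Section 3 we compute the cohomology of spaces
of short paths and formulate Theorem \ref{exact}, which is then proved in
Sections 4 and 5. In Section 6 we deduce Theorem \ref{main}.

\section{Spaces of paths}

An arc will mean a closed arc in $S^1$ of length in $(0,1)$. Let $A$ be $S^1$
or a finite union of disjoint arcs. We write $R(A)$ for the Banach algebra of
functions on $A$ of our regularity, $D(A)$ for the one--forms on $A$ with one
derivative less, and $X(A)$ for the manifold of maps $A\to\bP_n$. Functions
and forms on $A$ have bounded linear extensions to $S^1$, supported in any
given neighborhood of $A$. A jet will mean a $k$--jet in the $C^k$ case and a
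$(k-1)$--jet in the Sobolev case, so that functions on adjacent arcs can be
glued when their jets match. The spaces $R(A)$, $D(A)$, their finite products,
and closed subspaces of finite codimension in these have Schauder bases.

Throughout, $B$ is a Banach space of coefficients, and $\cO^B$ is the sheaf of
$B$--valued holomorphic functions. For a Banach space $E$, we write
$\cL^a(E;B)$ for the bounded $a$--linear maps $E^a\to B$, and $\Lambda^a(E;B)$
for the alternating ones. We need the following vanishing theorem, which rests
on \cite{LP,P}; see \cite[Theorem 2.3]{L2}.

\begin{thm}\label{B}
If $\Omega$ is a pseudoconvex open subset of a Banach space with a Schauder
basis, then $H^q(\Omega,\cO^B)=0$ for all $B$ and $q\geq1$.
\end{thm}

Manifolds biholomorphic to such $\Omega$ will be called Stein. Pseudoconvexity
is tested on finite dimensional subspaces. It is therefore inherited by open
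subsets obtained by deleting the zero sets of a family of holomorphic
functions, and by preimages of balls under holomorphic maps. These two facts
account for all the Stein sets below. A rectifiable curve in $\bP_n$ misses
some hyperplane, so $X(A)$ is covered by charts $R(A)^n$. A ball in $X(A)$
will mean a ball in such a chart.

For nonempty $I\subset\{0,\ldots,n\}$ let
$U_I=\{z\in\bP_n\colon z_i\neq0,\ i\in I\}$, and let $\bT=U_{\{0,\ldots,n\}}$.
The maps $A\to U_I$ form a Stein open set $U_I(A)\subset X(A)$. Let
$X_\var(A)\subset X(A)$ consist of the maps that send every arc in $A$ of
length $\leq\var$ into one of $U_0,\ldots,U_n$. These sets are open, and they
increase to $X(A)$ as $\var\to0$. We abbreviate $X_\var=X_\var(S^1)$. For an
arc $J$ we have $X_1(J)=\bigcup_iU_i(J)$.

We shall lift paths to $\bC^{n+1}$ in two ways. If $A\neq S^1$, let $Y(A)$ be
the manifold of zero free $x\in R(A)^{n+1}$, modulo locally constant scalar
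factors. Next, consider pairs $(\mu,x)$, where $\mu\in\bC^*$ and
$x\colon\bR\to\bC^{n+1}$ is locally of our regularity and satisfies
$x(t+1)=\mu x(t)$. Subtracting from $x|[0,1]$ a polynomial that interpolates
its jets at $0,1$ identifies the set of these pairs with the product of
$\bC^*$ and a Banach space with a basis. Let $Q$ be the manifold of pairs with
$x(0)\neq0$, modulo constant multiples of $x$. For closed $K\subset S^1$
containing $0$, let $Q(K)\subset Q$ be the open set where $x$ has no zero over
$K$. If $0\in A\neq S^1$, restriction gives maps $Q(A)\to Y(A)\to X(A)$. We
write $Q_\var(A)$, $Y_\var(A)$ for the preimages of $X_\var(A)$.

The additive group $D$ acts holomorphically on $Q$ and $Y(A)$ by
$\omega\cdot x=e^{\int\omega}x$, and trivially on $X(A)$. The projections
$Y(A)\to X(A)$ and $Q(S^1)\to X$ are principal bundles with groups $D(A)$ and
$D$, trivial over our charts. On any manifold $Z$ with a holomorphic
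$D$--action let $L_\omega$ denote differentiation along the action of
$\omega$. The sheaves $\cA^a=\cO^{\Lambda^a(D;B)}$ form a complex $\cA$, with
differential
\begin{equation}\label{CE}
(\partial f)(\omega_0,\ldots,\omega_a)=
\sum_i(-1)^iL_{\omega_i}f(\omega_0,\ldots,\hat\omega_i,\ldots,\omega_a).
\end{equation}
Contraction $\iota_\omega$ satisfies
$\partial\iota_\omega+\iota_\omega\partial=L_\omega$. Let $C(Z)$ be the total
complex of sections of the Godement resolution of $\cA$, and $\bH^q(Z)$ its
cohomology. The complex $C(Z)$ is functorial in $B$ and under equivariant
holomorphic maps. Over a ball $U\subset X$ the manifold $Q(S^1)$ is
$U\times D$, and $\cA$ is the de Rham complex along $D$. So Theorem \ref{B},
the Poincar\'e lemma, and Leray's spectral sequence give
\begin{equation}\label{deRham}
\bH^q(Q(S^1))=H^q(X,\cO^B),\qquad\bH^q(Q_\var(S^1))=H^q(X_\var,\cO^B).
\end{equation}

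We also need homotopy limits and colimits, see \cite{BK}. If $C_j$ is a tower,
i.e., an inverse sequence, of complexes, then $\holim C_j$ is the shifted cone
of $1-\text{shift}$ acting on $\prod C_j$. The kernel and cokernel of
$1-\text{shift}$ on a product of vector spaces are $\varprojlim$ and
$\limone$, whence Milnor's exact sequence
\begin{equation}\label{Milnor}
0\to\limone H^{q-1}(C_j)\to H^q(\holim C_j)\to\varprojlim H^q(C_j)\to0.
\end{equation}
For a doubly indexed tower $\holim$ may be computed either iteratively or
along the diagonal. If open sets $Z_j$ increase to $Z$, then by flabbiness
$C(Z)\to\holim C(Z_j)$ is a quasi--isomorphism. Two towers of vector spaces
are {\sl interleaved} if, after passing to subsequences, there are maps back
and forth whose composites are the structure maps. They then have the same
$\varprojlim$ and $\limone$.

If $F$ is a functor from a finite poset $\cK$ to complexes, $\hocolim_\cK F$
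is the total complex that has $\bigoplus_{K_0<\ldots<K_i}F(K_0)$ in column
$-i$, the horizontal differential being simplicial boundary. When the values
of $F$ are vector spaces, we denote its homology by $H_i(\cK;F)$; thus $H_0$
is the colimit. In general there is a spectral sequence from
$H_i(\cK;H^qF)$ to $H^{q-i}(\hocolim F)$.

\section{Cocycles on short arcs}

By an {\sl operation} we mean a linear map between spaces of vector valued
holomorphic functions that is built in finitely many steps from holomorphic
substitutions, differentiations, integrations over compact sets, and
multilinear algebra. The formula for an operation makes sense for any $B$ and
in the presence of holomorphic parameters. Operations on different variables
commute. An operation given for every arc $J$ is {\sl natural} if it commutes
with the pullbacks induced by smooth embeddings of arcs.

Fix an arc $J$, and let $\tilde U_I\approx U_I(J)\times D(J)$ be the preimage
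of $U_I(J)$ in $Y(J)$. Consider
$$
\check C^j(J)=\bigoplus_{|I|=j+1}\cO^B(U_I(J)),\qquad
\Theta^{j,a}(J)=\bigoplus_{|I|=j+1}\cO^{\Lambda^a(D(J);B)}(\tilde U_I),
$$
with \v Cech coboundary $\delta$ and with $\partial$ as in (\ref{CE}). The
total complex $\Theta(J)$ contains $\check C(J)$. It also contains
$\Lambda^a=\Lambda^a(D(J);B)$, as the constant cochains in $\Theta^{0,a}$. We
filter these complexes by letting $F^d\Theta^{j,a}$ consist of the functions
that vanish to order $\geq d-a$ along the submanifold of constant paths. Both
differentials preserve $F^d$.

\begin{lemma}\label{arc}
There is an idempotent $\pi$ on $\check C^n(J)=\cO^B(\bT(J))$, with
$\pi\delta=0$ and with range $\cV(J)\subset F^{n+1}$, such that the inclusions
$$
\bigoplus_{a=0}^n\Lambda^a[-a]\ \oplus\ \cV(J)[-n]\longrightarrow\Theta(J)
\longleftarrow\check C(J)
$$
are homotopy equivalences; on the left the differential is zero. The map
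$\pi$, the homotopy inverses, and the homotopies are natural operations that
preserve the filtration.
\end{lemma}

\begin{proof}
We use the perturbation lemma (see \cite{Cr}) twice. It says that if the rows
of a double complex are deformation retracted, then the total complex
deformation retracts on the sum of the retracts, with a modified differential.
Here $0\leq j\leq n$, so all the new maps are finite sums of composites of the
old ones.

First, trivialize $\tilde U_I\to U_I(J)$ by $dx_i/x_i\in D(J)$, where
$i=\min I$. The radial homotopy of the Poincar\'e lemma retracts
$\Theta^{j,\bullet}$ on $\check C^j$. It lowers $a$ by one and raises the
order of vanishing by one. Hence $\check C\to\Theta$ is an equivalence of the
required kind.

Second, view functions on $\tilde U_I$ as functions of $x\in R(J)^{n+1}$,
homogeneous of degree $0$, and put
$$
(P_if)(x)=\frac1{2\pi\sqrt{-1}}\int_{|\zeta|=\varrho}
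f(x_0,\ldots,x_i+\zeta,\ldots,x_n)\frac{d\zeta}\zeta,\qquad\varrho>\max|x_i|.
$$
(Compare the cuspidal functions of \cite{LZ}.) The $P_i$ are commuting
idempotents, and the range of $P_i$ consists of the functions that extend to
all $x_i\in R(J)$. Decompose $\Theta^{\bullet,a}$ according to the set $I'$ of
those $i$ for which $P_i$ acts as $0$. The summand of $I'$ is a fixed space
tensored with the cochain complex spanned by the nonempty $I\supset I'$. It is
contractible unless $I'$ is empty or all of $\{0,\ldots,n\}$. Entire functions
homogeneous of degree $0$ are constant, so for $I'=\emptyset$ the summand
retracts on $\Lambda^a$. For $I'=\{0,\ldots,n\}$ it is
$\cN^a=\bigcap\Ker P_i\subset\Theta^{n,a}$. Thus $\Theta$ retracts on
$\bigoplus_a\Lambda^a[-a]\oplus\cN^a[-n-a]$. Since $\partial\Lambda^a=0$, the
modified differential vanishes on $\Lambda^a$, and the inclusion of
$\Lambda^a$ is unchanged. Therefore the retract is a direct sum of complexes
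$$
\bigoplus_{a\leq n}\Lambda^a[-a]\ \oplus\ G,
$$
where $G$ lives in degrees $\geq n$ and $G^n=\cN^0$.

Combining the two equivalences we obtain chain maps $u\colon\check C\to G$ and
$v\colon G\to\check C$, with $uv$ homotopic to the identity. Both vanish
except in degree $n$. Hence $u$ maps into the cocycles $H^n(G)\subset G^n$, on
which $uv=1$, and $H^n(G)[-n]\to G$ is a homotopy equivalence. So $\pi=vu$ is
idempotent, $\pi\delta=0$, and $u$ maps the range of $\pi$ isomorphically on
$H^n(G)$. This gives the other equivalence in the lemma.

It remains to show $\cN^0\subset F^{n+1}$. If $f\in\cN^0$, take its $d$th
derivative in fixed directions at constant paths $z\in(\bC^*)^{n+1}$. This
function of $z$ is homogeneous of degree $-d$ and is annihilated by each
$P_i$. So all exponents in its Laurent series are negative, and it vanishes if
$d\leq n$.
\end{proof}

For $d>n$ let $S_d(J)=\big(H_d\otimes\cL^d(D(J);B)\big)^{\fS_d}$.

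\begin{lemma}\label{graded}
For $d>n$ there are natural operations $\sigma_d\colon\cV(J)\to S_d(J)$ and
$\tau_d\colon S_d(J)\to F^d\cV(J)$ such that $\sigma_d\tau_d=1$,
$\sigma_d\tau_{d'}=0$ if $d\neq d'$, and
$$
f-\sum_{n<d'<d}\tau_{d'}\sigma_{d'}f\in F^d\cV(J),\qquad f\in\cV(J).
$$
\end{lemma}

\begin{proof}
The normal bundle of the constant paths in $X(J)$ is
$T\bP_n\otimes R(J)/\bC=T\bP_n\otimes D(J)$. So $\gr^d\check C$ is the
\v Cech complex of the bundle
$\big((T^*\bP_n)^{\otimes d}\otimes\cL^d(D(J);B)\big)^{\fS_d}$. The \v Cech
complex of $(T^*\bP_n)^{\otimes d}$ consists of nuclear Fr\'echet spaces and
has finite dimensional cohomology, so by the K\"unneth formula
$H^n(\gr^d\check C)=S_d(J)$. Let $\lambda_d\colon F^d\check C^n\to S_d(J)$
send a function to the class of its Taylor term of order $d$. By Serre duality
this class is given by integrals over a real torus, so $\lambda_d$ is an
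operation. Lemma \ref{arc} implies that $\lambda_d$ induces an isomorphism
$\gr^d\cV\to S_d$, and that $\lambda_d\pi=\lambda_d$.

Choose a linear lift $H_d\to\Gamma(\bT,T^*\bP_n)^{\otimes d}$ of cohomology
classes to cocycles. With
$\alpha_1\otimes\ldots\otimes\alpha_d\otimes\varphi$, where the $\alpha_i$ are
holomorphic one--forms on $\bT$ and $\varphi\in\cL^d(D(J);B)$, associate the
function
$$
\bT(J)\ni x\mapsto\varphi(x^*\alpha_1,\ldots,x^*\alpha_d),
$$
and then apply $\pi$. This defines $\tau_d$, and $\lambda_d\tau_d=1$. Now
define recursively
$\sigma_df=\lambda_d\big(f-\sum_{n<d'<d}\tau_{d'}\sigma_{d'}f\big)$.
\end{proof}

We now pass to several arcs. A {\sl generator} of degree $q=a+nm$ consists of
arcs $J_1,\ldots,J_m$ and a holomorphic function
$$
f\colon\bT(J_1)\times\ldots\times\bT(J_m)\to\cL^a(D;B)
$$
that is fixed by $\pi$ in each of its $m$ variables. When $m=0$, this is just
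an element of $\cL^a(D;B)$. We say $f$ is {\sl overloaded} on an arc $J$ if
$l$ of the $J_i$ lie in $J$, some $b$ of the $a$ arguments from $D$ enter only
through their restrictions to $J$, and $b+nl>n$. Consider the following
relations.

\noindent(R1) Enlarging the arcs $J_i$ and pulling $f$ back does not change $f$.

\noindent(R2) Interchanging two arguments from $D$ multiplies $f$ by $-1$.
Interchanging two of the $m$ variables, along with their arcs, multiplies $f$
by $(-1)^n$.

\noindent(R3) $f=0$ if it is overloaded on an arc $J$.

For $0<\var<1$ let $E^q_\var$ be the direct sum of the spaces of generators of
degree $q$, modulo these relations, where all arcs involved, including $J$,
have length $\leq\var$. For $A\neq S^1$ define $E^q(A)$ in the same way, but
with all arcs contained in $A$. There are obvious maps
$E^q_{\var'}\to E^q_\var$ for $\var'<\var$, and $E^q(A')\to E^q(A)$ for
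$A'\subset A$.

The alternation of a generator $f$ is a cochain of top degree in the multiple
\v Cech complex of $\prod X_1(J_i)$. So it defines a class in
$H^{nm}(\prod X_1(J_i),\cA^a)$. As $\partial=0$ on this manifold, we obtain a
class $[f]\in\bH^q(\prod X_1(J_i))$. We keep the notation $[f]$ for its
pullbacks to $Q_\var(S^1)$ or $Y_1(A)$.

\begin{prop}\label{local}
The assignment $f\mapsto[f]$ induces maps $E^q_\var\to H^q(X_\var,\cO^B)$, and
isomorphisms $E^q(A)\to\bH^q(Y_1(A))$ that are natural in $A\neq S^1$.
\end{prop}

\begin{proof}
The classes clearly satisfy (R1), and (R2) is the sign rule for multiple
complexes. Suppose $f$ is overloaded on $J$, and enlarge to $J$ the $l$ arcs
that lie in it. If $l\geq2$, the map to $\prod X_1(J_i)$ factors through a
product of fewer than $m$ such manifolds. There the multiple \v Cech complex
vanishes in degree $nm$, so the pullback of $[f]$ is $0$.

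If $l\leq1$, the map factors through
$Y_1(J)\times\prod_{J_i\not\subset J}X_1(J_i)$. Split $D=D(J)\oplus D_0$,
where $D_0$ consists of the forms vanishing on $J$. By Theorem \ref{B}, $\bH$
of this product is computed by the multiple complex formed from $\Theta(J)$
and the $\check C(J_i)$, with coefficients in $\Lambda^\bullet(D_0;B)$. The
alternation of $f$ is a sum of terms that are annihilated by each partial
differential and have degree $\geq b+nl>n$ in $\Theta(J)$. By Lemma \ref{arc}
it is exact. This proves (R3).

Now let $A$ have components $A_c$. Split $D=D_0\oplus\bigoplus_cD(A_c)$, where
$D_0$ consists of the forms vanishing on $A$, and forms on $A_c$ are extended
so as to vanish on the other components. Then $\bH(Y_1(A))$ is computed by the
multiple complex formed from the $\Theta(A_c)$, with coefficients in
$\Lambda^\bullet(D_0;B)$. Apply Lemma \ref{arc} in one variable after another.
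We find that $\bH(Y_1(A))$ is the direct sum of the spaces obtained by
choosing, for each $c$, either $\cV(A_c)$ or alternating forms on $D(A_c)$ of
some degree $\leq n$. These are spaces of generators, embedded by
$f\mapsto[f]$ up to sign. By (R1)--(R3) those of degree $q$ span $E^q(A)$, and
the claim follows.
\end{proof}

Here is the precise form of our result. Limits are taken as $\var\to0$.

\begin{thm}\label{exact}
For every $q\geq0$ there is an exact sequence, natural in $B$,
$$
0\to\limone E_\var^{q-1}\to H^q(X,\cO^B)\overset\rho\longrightarrow
\varprojlim E^q_\var\to0 .
$$
If $\rho(c)=(f_\var)$, then $c|X_\var=[f_\var]$ for every $\var$.
\end{thm}

\section{Localization}

In this section we show that in a given range of degrees only a bounded number
of short arcs matter. We start with an edge of the wedge theorem.

\begin{lemma}\label{wedge}
Let $E_0,\ldots,E_r$ be Banach spaces with Schauder bases. For $1\leq i\leq r$
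let $Z_i\subset E_i$ be closed, with pseudoconvex complement. Suppose that
through each point of $E_i$ there is a complex line that meets $Z_i$ in a set
of area zero. Then the local cohomology sheaves of $\cO^B$ along
$Z=E_0\times Z_1\times\ldots\times Z_r$ vanish in degrees $j<r$.
\end{lemma}

\begin{proof}
Let $\Omega=\prod\Omega_i$ be a product of balls centered at $(y_i)$. The sets
$$
\Omega^T=\{w\in\Omega\colon w_i\notin Z_i\text{ for }i\in T\},
\qquad T\subset\{1,\ldots,r\},
$$
are Stein. Hence $H^j_Z(\Omega,\cO^B)$ is the cohomology of the complex
$\bigoplus_{|T|=j}\cO^B(\Omega^T)$. This is the multiple complex formed from
the restriction maps
$\delta\colon\cO^B(\Omega_i)\to\cO^B(\Omega_i\setminus Z_i)$. We show that a
cocycle $f$ of degree $j<r$ becomes exact on a smaller product of balls.

Fix $i\geq1$. By Fubini's theorem there is $v\in E_i$ such that
$y_i+\zeta v\in\Omega_i$ for $|\zeta|\leq1$, and
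$\{|\zeta|=1\colon y_i+\zeta v\in Z_i\}$ is a compact null set. Choose a
polynomial $\psi$ with $\psi(0)=0$, whose real part is $<1/r$ on the unit
circle and $<-1$ on this null set. It can be obtained by approximating a
suitable continuous function of mean zero. Let
$\Gamma=\{|\zeta|=1\colon\text{Re}\,\psi\geq-1\}$. For $w$ in a small ball
$\Omega_i'$ about $y_i$, and $\nu=0,1,\ldots$, put
$$
(h_\nu g)(w)=\int_\Gamma e^{\nu\psi(\zeta)}g(w+\zeta v)\frac{|d\zeta|}{2\pi},
\qquad g\in\cO^B(\Omega_i\setminus Z_i).
$$
The chain map $b_\nu=\text{restriction}-\delta h_\nu-h_\nu\delta$ is homotopic
to restriction to $\Omega'_i$. In degree $0$, by the mean value property, it
is given by the same integral over the complement of $\Gamma$, and so it is
$O(e^{-\nu})$. In degree $1$ both $b_\nu$ and $h_\nu$ are $O(e^{\nu/r})$.

Let $\mathbf b_\nu$ be the product of the maps $b_\nu$ in all $r$ variables.
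Locally uniformly on each $\Omega'^{\,T}$,
$$
\mathbf b_\nu f=O(e^{-\nu(r-j)+\nu j/r})=O(e^{-\nu/r}).
$$
Furthermore $\mathbf b_\nu f-\mathbf b_{\nu+1}f=\delta g_\nu$. Here $g_\nu$ is
a signed sum over $i$ of terms in which $h_{\nu+1}-h_\nu$ is applied in the
$i$th variable, $b_{\nu+1}$ in the earlier variables, and $b_\nu$ in the later
ones. So $g_\nu$ satisfies the same estimate, and
$\mathbf b_0f=\delta\sum g_\nu$. Since $\mathbf b_0f$ is cohomologous to the
restriction of $f$, we are done.
\end{proof}

For $j\geq2$ divide $S^1$ into $2^j$ equal edges, with $0$ a vertex. Let
$\cK_j$ be the poset of subcomplexes that contain $0$. Let
$\cK_j^N\subset\cK_j$ consist of those that can be covered by $\{0\}$ and at
most $N$ closed edges.

\begin{prop}\label{descent}
The cone of $\hocolim_{K\in\cK_j^N}C(Q(K))\to C(Q(S^1))$ has no cohomology in
degrees $\leq N$.
\end{prop}

\begin{proof}
The homotopy colimit over all of $\cK_j$ is quasi--isomorphic to $C(Q(S^1))$,
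because $S^1$ is the largest element. Adjoin the missing $K$ to $\cK_j^N$ one
at a time, smaller ones first. The successive quotients are the cones of
\begin{equation}\label{layer}
\hocolim_{K'\subsetneq K}C(Q(K'))\to C(Q(K)),\qquad K\notin\cK^N_j,
\end{equation}
and it suffices to treat these.

Let $c_1,\ldots,c_\nu$ be the open edges of $K$ and its isolated vertices
other than $0$. Then $\nu>N$. Put $K^-=K\setminus\bigcup c_i$. In
(\ref{layer}) we may restrict to $K'\supset K^-$, since the inclusion of this
subposet has the left adjoint $K'\mapsto K'\cup K^-$. The subcomplexes between
$K^-$ and $K$ form a $\nu$--cube, and the corresponding $Q(K')$ are the
intersections of the open sets $Q(K^-\cup c_i)\subset Q(K^-)$. By
Mayer--Vietoris, the $q$th cohomology of the cone is the hypercohomology with
supports $H^{q+\nu}_Z(Q(K^-),\cA)$, where $Z$ consists of those $x$ that have
a zero on each $c_i$.

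We claim that the local cohomology sheaves of each $\cA^a$ along $Z$ vanish in
degrees $<(n+1)\nu$. Given a point of $Z$, choose linear coordinates in
$\bC^{n+1}$ so that no $x_i$ vanishes at a point of the finite set $K^-$.
Normalize $x_0(0)=1$. As local coordinates on $Q$ take $\mu$, the jets of $x$
at the vertices in $[0,1)$, and functions $y_{e,i}\in R(e)$ with zero jets at
the ends of the edge $e$, defined by
$$
x_i|e=g_{e,i}(1+y_{e,i})\ \text{ if }e\subset K,\qquad
x_i|e=g_{e,i}+y_{e,i}\ \text{ otherwise}.
$$
Here $g_{e,i}$ interpolates the jets of $x_i$ at the ends of $e$ and depends
holomorphically on them. For $e\subset K$ we take it to be the exponential of
a polynomial.

Locally $Z$ is contained in the set $Z'$ defined by the following $(n+1)\nu$
conditions, each on a separate coordinate: $1+y_{e,i}$ has a zero, for
$e\subset K$; and $x_i(v)=0$, for the vertices $v$ among $c_1,\ldots,c_\nu$.
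If $\phi$ is smooth, positive inside $e$, and flat at the ends, then the
$\zeta$ for which $1+y+\zeta\phi$ has a zero form the curve
$\{-(1+y(t))/\phi(t)\}$. This curve is locally rectifiable, hence of area
zero. So Lemma \ref{wedge} applies to $Z'$. The claim follows, since
$R\Gamma_Z=R\Gamma_ZR\Gamma_{Z'}$.

Thus the cone of (\ref{layer}) has no cohomology in degrees $<n\nu$, and
$n\nu>N$.
\end{proof}

The condition that defines $Q(K)$ involves $x$ only on $K$. We next show that
the cohomology, too, involves $x$ only near $K$.

\begin{prop}\label{cutoff}
Let $A',A\neq S^1$ be finite unions of disjoint arcs, with
$0\in A'\subset\text{\rm int}\,A$, and suppose each component of $A$ meets
$A'$. Let $Y'$ be the manifold of those $x\in R(A)^{n+1}$, modulo locally
constant factors, whose restriction to $A'$ is in $Y_\var(A')$. Then
restriction $Q_\var(A')\to Y'$ induces an isomorphism on $\bH$.
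\end{prop}

\begin{proof}
Both manifolds map to $X_\var(A')$. By Leray's spectral sequence it suffices
to compare the preimages $Q_U$, $Y'_U$ of a ball $U\subset X_\var(A')$. These
are Stein, so we must show that the inclusion
$\Gamma(Y'_U,\cA)\subset\Gamma(Q_U,\cA)$ is a quasi--isomorphism.

If $\gamma\in R(S^1)$ equals $1$ on $A'$, then $(\gamma^*f)(x)=f(\gamma x)$
defines a chain map of both complexes. Choose a smooth $\chi$, equal to $1$
near $A'$ and supported in $\text{int}\,A$. We first show that $\chi^*$ is
homotopic to the identity on both complexes. Let $\theta=1-\chi$, and choose a
smooth $\theta'$ that is $0$ on $A'$ and $1$ on $\supp\theta$. Expand
$$
(1-s\theta)^*=\sum_{r\geq0}s^r\alpha_r,\qquad
(1-\theta'+s'\theta')^*=\sum_{l\geq0}s'^{\,l}\beta_l,\qquad s,s'\in\bC.
$$
The $\alpha_r,\beta_l$ are commuting chain maps, and $\alpha_0=1$,
$\sum\alpha_r=\chi^*$, $\sum\beta_l=1$. The product
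$$
(1-s\theta)(1-\theta'+s'\theta')=1-\theta'+s'\theta'-ss'\theta
$$
depends only on $s'$ and $ss'$. Therefore $\alpha_r\beta_l=0$ for $r>l$. For
small $s$,
$$
\frac{\partial}{\partial s}(1-s\theta)^*
=-\sum_{i\geq1}s^{i-1}L_{d(\theta^i)}(1-s\theta)^*,
\quad\text{whence}\quad
r\alpha_r=-\sum_{i=1}^rL_{d(\theta^i)}\alpha_{r-i}.
$$
It follows that $1-\chi^*=\partial h+h\partial$, with
$$
h=\sum_{l\geq1}\ \sum_{1\leq i\leq r\leq l}
\frac1r\,\iota_{d(\theta^i)}\,\alpha_{r-i}\,\beta_l .
$$
The series $hf$ converges locally uniformly. Indeed, $\|d(\theta^i)\|_D$ grows
at most exponentially in $i$, while for any $\varrho>1$ Cauchy's estimates
give $\alpha_r\beta_lf=O(\varrho^{-l})$, locally uniformly in $x$ and
uniformly in $r$.

Next, for each component $g$ of $S^1\setminus A$ choose $\omega_g\in D$,
supported in $g$ and with integral $2\pi\sqrt{-1}$. Let $\Pi_g$ be the average
over $0\leq s\leq1$ of the pullbacks by $s\omega_g$. By Cartan's formula
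$\Pi_g$ is homotopic to the identity, and it equals the identity on
$\Gamma(Y'_U,\cA)$. So $\Pi=(\prod_g\Pi_g)\chi^*$ is homotopic to the identity
on both complexes.

It remains to see that $\Pi$ maps the larger complex into the smaller. The
function $\chi^*f$ depends only on $\mu$ and the restriction of $x$ to the
preimage of $A$ in $\bR$. On such functions the action of $s\omega_g$ has
period $1$. Hence $\Pi f$ is invariant under $s\omega_g$ for real $s$, and so
for complex $s$. Now two points of $Q_U$ with the same image in $Y'_U$ differ
over $A$ by a locally constant factor, and the jumps of this factor across the
gaps can be produced by a suitable $\sum s_g\omega_g$. So $\Pi f$ is constant
on the fibers of $Q_U\to Y'_U$. As this map has local holomorphic sections,
$\Pi f\in\Gamma(Y'_U,\cA)$.
\end{proof}

\section{The proof of Theorem \ref{exact}}

Let $\eta_l=2^{-l/2}$, and let $K^{(l)}$ be the closed
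$2^{-l-2}$--neighborhood of $K$. Choose $j(N)$, increasing in $N$, so that
$(N+1)2^{-j}\leq\eta_j\leq1/4$ for $j\geq j(N)$. If $j,l\geq j(N)$ and
$K\in\cK_j^N$, then $K^{(l)}\neq S^1$, and we can put
$$
C^N_{j,l}=\hocolim_{K\in\cK_j^N}C\big(Y_{\eta_l}(K^{(l)})\big),\qquad
C^N_j=C^N_{j,j}.
$$
This is a tower in $l$, by restriction of paths. It is also a tower in $j$,
since the smallest member of $\cK_j$ that contains a given $K\in\cK_{j+1}^N$
belongs to $\cK_j^N$. Pullback gives compatible maps
\begin{equation}\label{aug}
C^N_{j,l}\to C(Q_{\eta_l}(S^1)).
\end{equation}
By (\ref{deRham}) the homotopy limit of the right hand sides computes
$H^\bullet(X,\cO^B)$.

\begin{prop}\label{diag}
The maps (\ref{aug}) induce isomorphisms
$H^q(\holim_jC_j^N)\to H^q(X,\cO^B)$ for $q\leq N$.
\end{prop}

\begin{proof}
Fix $j$ and $K\in\cK^N_j$. Apply Proposition \ref{cutoff} with $A=K^{(l)}$,
$A'=K^{(l+1)}$, and $\var=\eta_{l+1}$. The maps
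$Y_{\eta_l}(A)\subset Y'\to Y_{\eta_{l+1}}(A')$ then interleave the towers
$\bH^q(Y_{\eta_l}(K^{(l)}))$ and $\bH^q(Q_{\eta_l}(K^{(l)}))$. The open sets
$Q_{\eta_l}(K^{(l)})$ increase to $Q(K)$. By (\ref{Milnor}) we obtain
quasi--isomorphisms, natural in $K$,
$$
\holim_lC\big(Y_{\eta_l}(K^{(l)})\big)\to
\holim_lC\big(Q_{\eta_l}(K^{(l)})\big)\leftarrow C(Q(K)).
$$
A homotopy colimit over a finite poset commutes with $\holim$. So by
Proposition \ref{descent}, $\holim_l$ of the cone of (\ref{aug}) has no
cohomology in degrees $\leq N$. This persists after applying $\holim_j$, and
the iterated limit can be computed along the diagonal.
\end{proof}

If $K\in\cK_j^N$, the components of $K^{(j)}$ correspond to those of $K$ and
have length $\leq\eta_j$. So $Y_{\eta_j}(K^{(j)})=Y_1(K^{(j)})$, and by
Proposition \ref{local} its cohomology is $E^q(K^{(j)})$. We write $E^q$ for
this functor of $K$, and $E^q_{j,N}=H_0(\cK_j^N;E^q)$ for its colimit.

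\begin{prop}\label{comb}
(a) Given $q$ and $N$, there is $N'\geq N$ such that the map
$H_i(\cK_j^N;E^q)\to H_i(\cK_j^{N'};E^q)$ is zero for all $i\geq1$ and
$j\geq j(N')$.

(b) Suppose an element of $E^q_{j,N}$ is, for every $d$, a sum of generators
that vanish to order $d$ along tuples of constant paths. Then it is zero.
\end{prop}

\begin{proof}
Fix $a,m$ with $a+nm=q$. Define a functor $\overline E$ like the corresponding
part of $E^q$, with two changes. We omit (R2), and we admit all holomorphic
$f$ that vanish whenever one of the $m$ variables is a constant path. The
idempotents $\pi$ and averaging over $\fS_a\times\fS_m$ exhibit our part of
$E^q$ as a natural direct summand of $\overline E$. So it suffices to treat
$\overline E$, which we now decompose.

First we split $D=\bigoplus_cD_c$, summing over the cells of the $j$th
subdivision. For a vertex $v$, let $D_v$ be the range of an extension operator
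$D(\{v\}^{(j)})\to D$ with supports within $2^{-j-1}$ of $v$. For an edge $e$,
let $D_e$ consist of the forms that vanish off $e$ and on all $\{v\}^{(j)}$.
Then a form vanishes on $K^{(j)}$ exactly when its components in $D_c$ vanish
for all $c\subset K$.

Next, for a connected subcomplex $J\neq S^1$ let $\cT(J)$ be the space of
holomorphic functions on $\bT(J^{(j)})$ that vanish on constant paths. For
connected $J'\subset J$ and $x\in\bT(J^{(j)})$, let $r_{J'}x$ be the path that
agrees with $x$ on $J'^{(j)}$ and whose logarithmic derivative is that of $x$,
with the components $c\not\subset J'$ deleted. Then
$r_{J'}r_{J''}=r_{J'\cap J''}$ if $J'$ meets $J''$, and otherwise
$r_{J'}r_{J''}x$ is constant. So the pullbacks $r_{J'}^*$ are commuting
idempotents on $\cT(J)$, with ranges $\cT(J')$. Let $\cT_{J'}$ be the range of
$r_{J'}^*\prod_{J''\subsetneq J'}(1-r^*_{J''})$. We obtain
$$
\cT(J)=\bigoplus_{J'\subset J}\cT_{J'},
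$$
compatibly with enlarging $J$. The projections are operations, and they
preserve the order of vanishing along constant paths.

Apply these decompositions in each variable. We get spaces $M_\kappa$ of
holomorphic functions, indexed by tuples
$\kappa=(c_1,\ldots,c_a;J_1,\ldots,J_m)$ of cells and connected subcomplexes.
Let $\cK_\kappa^N$ consist of those $K\in\cK_j^N$ that contain all $J_i$. Let
$\cB^N_\kappa\subset\cK^N_\kappa$ consist of those $K$ that have a component
containing $b$ of the $c_i$ and $l$ of the $J_i$, with $b+nl>n$. By (R1) and
(R3), $\overline E(K^{(j)})$ is the direct sum of those $M_\kappa$ for which
$K\in\cK_\kappa^N\setminus\cB_\kappa^N$. Hence
\begin{equation}\label{sum}
H_i(\cK_j^N;\overline E)=
\bigoplus_\kappa M_\kappa\otimes H_i(\cK^N_\kappa,\cB^N_\kappa),
\end{equation}
with the relative homology of the nerves on the right.

The poset $\cK_\kappa^N$ is empty or has a least element. So for $i=0$ the sum
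(\ref{sum}) is the direct sum of those $M_\kappa$ for which
$\cK^N_\kappa\neq\emptyset=\cB^N_\kappa$. The components of an element as in
(b) vanish to infinite order along constant paths. Since the manifolds
$\bT(J^{(j)})$ are connected, (b) follows.

For $i\geq1$ only those $\kappa$ with $\cB^N_\kappa\neq\emptyset$ contribute,
and then $H_i(\cK^N_\kappa,\cB^N_\kappa)=\tilde H_{i-1}(\cB^N_\kappa)$. Let
$K^*$ be the union of $\{0\}$ and all edges at distance $\leq N2^{-j}$ from
one of $c_1,\ldots,c_a,J_1,\ldots,J_m$. It has at most $q(3N+2)$ edges. Put
$N'=N+q(3N+2)$. If $K\in\cB_\kappa^N$, the component responsible for this lies
in $K^*$, so $K^*\in\cB_\kappa^{N'}$. The inclusions
$K\subset K\cup K^*\supset K^*$ now show that
$\cB_\kappa^N\to\cB_\kappa^{N'}$ is null homotopic, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Consider the exact functor $\mathbf P=\varinjlim_N\prod_{j\geq j(N)}$, and
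apply it to the complexes $C^N_j$, filtered by columns. For fixed $N$ the
number of columns is bounded independently of $j$. So we get a spectral
sequence that starts from $\mathbf PH_i(\cK^N_j;E^q)$ and converges to the
cohomology of $\mathbf PC_j^N$. By Proposition \ref{comb}(a) the terms with
$i\geq1$ vanish. Therefore
$$
H^q(\mathbf PC_j^N)=\mathbf PE^q_{j,N}.
$$
The shifted cone of $1-\text{shift}$ on $\mathbf PC_j^N$ is
$\varinjlim_N\holim_jC^N_j$. By Proposition \ref{diag} its cohomology is
$H^\bullet(X,\cO^B)$. Hence there is an exact sequence
$$
0\to\varinjlim_N\ \limone_{\!j}\,E^{q-1}_{j,N}\to H^q(X,\cO^B)\to
\varinjlim_N\ \varprojlim\nolimits_{j}E^q_{j,N}\to0 .
$$

It remains to identify the outer terms. There is an obvious map
$E^q_{j,N}\to E^q_{\eta_j}$. Conversely, let $N\geq2q+2$ and $\var=2^{-j}$.
The arcs that occur in any one generator or relation of $E^q_\var$ lie in a
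union of at most $2q+2$ edges. So we can send a generator to its class in
$E^q(K^{(j)})$, where $K\in\cK_j^N$ is the smallest subcomplex that contains
its arcs. This defines a map $E_\var^q\to E^q_{j,N}$. The two maps interleave
the towers, compatibly with increasing $N$, and we obtain the exact sequence
of the theorem.

Every step was natural in $B$. Finally, the map
$E^q_{j,N}\to H^q(X_{\eta_j},\cO^B)$ induced by (\ref{aug}) is $f\mapsto[f]$,
and this gives the last assertion.
\end{proof}

\section{Application: symbols and phantoms}

Fix $a$ and $d=(d_1,\ldots,d_m)$, and let $r,\Delta,\Delta_0,\cD^{a,d}$ be as
in the Introduction, except that distributions now take values in $B$. Fourier
expansion shows that smooth functions on $(S^1)^r$ act boundedly on
$\cL^r(D;B)$, by multiplying kernels. This action preserves the property that
an argument enters only through its restriction to a given arc.

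For $S\subset(S^1)^r$ let $\cL(S,\var)\subset\cL^r(D;B)$ consist of the maps
whose kernel is supported within distance $\var$ of $S$, in the maximum
metric; $\cL(\emptyset,\var)=0$. Put
$$
\cM_\var=\cL(\Delta,\var)/\cL(\Delta_0,\var).
$$
Restriction of kernels identifies $\varprojlim\cM_\var$ with $\cD^{a,d}$; the
inverse is obtained by cutting off near $\Delta_0$. On the other hand, let
$M_\var$ be the direct sum, over arcs $J_i$ of length $\leq\var$, of the
spaces of bounded multilinear maps
\begin{equation}\label{multi}
D^a\times D(J_1)^{d_1}\times\ldots\times D(J_m)^{d_m}\to B,
\end{equation}
modulo (R1) and (R3) for arcs of length $\leq\var$.

\begin{lemma}\label{kernels}
The obvious maps $M_\var\to\cM_\var$ are part of an interleaving.
\end{lemma}

\begin{proof}
For small $\var$ take a finite smooth partition of unity $\chi_\alpha$ on
$(S^1)^r$, with supports of diameter $<\var$. If $\supp\chi_\alpha$ comes
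within $\var$ of $\Delta$, choose a point of $\Delta$ at distance $<2\var$
from every point of this support. Let $J_{\alpha,i}$ be the arcs of length
$4\var$ centered at its heavy particles. For $\varphi\in\cL(\Delta,\var)$ each
nonzero $\chi_\alpha\varphi$ is of the form (\ref{multi}), with these arcs. If
$\varphi\in\cL(\Delta_0,\var)$, it is also overloaded on an arc of length
$12\var$. So $\varphi\mapsto\sum\chi_\alpha\varphi$ defines a map
$\cM_\var\to M_{12\var}$.

The composite $\cM_\var\to\cM_{12\var}$ is clearly the structure map. If
$\varphi$ is of the form (\ref{multi}) with arcs $J_i$, then so is each
$\chi_\alpha\varphi$, and $J_{\alpha,i}$ meets $J_i$ unless
$\chi_\alpha\varphi=0$. By (R1), the composite $M_\var\to M_{12\var}$ is the
structure map as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Instead of dividing by (R2) we may pass to the elements with the
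corresponding symmetry. The operations
$\sigma_{d_1}\otimes\ldots\otimes\sigma_{d_m}$ and
$\tau_{d_1}\otimes\ldots\otimes\tau_{d_m}$ from Lemma \ref{graded} respect
(R1) and (R3). By Lemma \ref{kernels} they induce a map
$$
\sigma'\colon\varprojlim E^q_\var\to\Sigma^q
$$
and a right inverse of $\sigma'$ on finite symbols. Here symbols have values
in $B$. Put $\sigma=\sigma'\rho$. This map is natural in $B$, and by Theorem
\ref{exact} its range contains the finite symbols.

We claim that $\sigma'$ is injective. If $\sigma'$ annihilates $(f_\var)$,
then each $\sigma_{d_1}\otimes\ldots\otimes\sigma_{d_m}$ annihilates each
$f_\var$. So, for any $d_0$, the element $f_\var$ is unchanged if we apply to
its generators the operation
$$
1-\Big(\sum_{n<j<d_0}\tau_j\sigma_j\Big)^{\otimes m}.
$$
By Lemma \ref{graded} the resulting generators vanish to order $d_0$ along
constant paths. Proposition \ref{comb}(b) shows that $(f_\var)$ is zero in the
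interleaved tower $E^q_{j,N}$, which proves the claim. Therefore
\begin{equation}\label{ker}
\Ker\sigma=\Ker\rho\approx\limone E_\var^{q-1}.
\end{equation}
By Theorem \ref{exact}, classes in this kernel vanish on all $X_\var$, so they
are phantoms.

Conversely, suppose $c\in H^q(X,\cO)$ vanishes on open sets $\Omega_j$ that
increase to $X$. By Milnor's sequence $c$ is the image of some
$(h_j)\in\prod H^{q-1}(\Omega_j,\cO)$. Let $e_j$ be the standard basis of
$\ell^1$, and let $\tilde c\in H^q(X,\cO^{\ell^1})$ be the image of
$(2^jh_j\otimes e_j)$. Finitely supported sequences are zero in $\limone$, so
every coordinate functional on $\ell^1$ sends $\tilde c$ to $0$. By naturality
all coordinates of the $\ell^1$--valued symbol $\sigma(\tilde c)$ vanish,
i.e., $\sigma(\tilde c)=0$. But $c=\lambda_*\tilde c$ for
$\lambda=(2^{-j})\in\ell^\infty$, and so $\sigma(c)=0$. Thus
$\Ker\sigma=\Ph^q$.

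It follows that $\rho(c)$ is the only $(f_\var)\in\varprojlim E^q_\var$ with
$c|X_\var=[f_\var]$ for all $\var$. This characterization and the definition
of $\sigma'$ use only natural operations. Hence $\sigma$ is equivariant under
diffeomorphisms.

(b) If $q\leq n$, generators of degree $q-1$ have $m=0$ and are never
overloaded. The tower $E^{q-1}_\var$ is then constant, and $\Ph^q=0$ by
(\ref{ker}).

If $q>n$, take $m=1$, $d_1=n+1$, and $a=q-1-n$. Up to interleaving, the part
of $H_{n+1}\otimes\cM_\var$ with the symmetries of a symbol is a direct
summand of the tower $E^{q-1}_\var$. We show that its $\limone$ is nonzero.
Note that $H_{n+1}\neq0$. Indeed,
$\Lambda^nT\bP_n\subset(T\bP_n)^{\otimes n}$, so the Serre dual of $H_{n+1}$
contains $H^0(\bP_n,T\bP_n)$.

Choose a point of $\Delta$ whose particles are at distinct places; it is not
in $\Delta_0$. Approach it by points $w_j$ all of whose $r$ coordinates are
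distinct. Passing to a subsequence, we find $\var_j\downarrow0$ such that
$w_j$ lies in the open set
$$
G_j=\{w\colon\var_{j+1}<\dist(w,\Delta)<\var_j,\ \dist(w,\Delta_0)>\var_1\}.
$$
Symmetrize an $H_{n+1}$--valued smooth bump function concentrated near $w_j$.
This gives a nonzero $h_j\in H_{n+1}\otimes\cL(\Delta,\var_j)$, supported in
$G_j$. Let $\chi_j$ be smooth, supported in $G_j$, and equal to $1$ on
$\supp h_j$. Rescale $h_j$ so that its norm exceeds $j$ times the norm of
multiplication by $\chi_j$ on $\cL^r(D;\bC)$. If $(h_j)$ were zero in
$\limone$, there would be $g_j\in H_{n+1}\otimes\cL(\Delta,\var_j)$ with
$$
g_1\equiv h_1+\ldots+h_j+g_{j+1}\mod H_{n+1}\otimes\cL(\Delta_0,\var_1).
$$
Then $\chi_jg_1=h_j$, and so $\|g_1\|>j$ for every $j$, which is impossible.
Hence $\Ph^q\neq0$.

Now let $c$ be a phantom, and let $\tilde c$ be as in (a). Represent
$\tilde c$ by a cocycle $z$ of a Stein cover. In the topology of \cite{L1},
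see also \cite[Section 2]{L2}, the cochains dominated by multiples of a
locally bounded weight form a continuously embedded Banach space. Using the
weight $1+\|z\|$ we see that
$\ell^\infty\ni\lambda\mapsto\lambda_*\tilde c\in H^q(X,\cO)$ is continuous.
This map vanishes on finitely supported $\lambda$, and $(2^{-j})$ is a limit
of these. So every phantom is in the closure of $0$, and $H^q(X,\cO)$ is not
Hausdorff when $q>n$.

(c) Here $D=L^p$. Multiply an element of $\cD^{a,d}$ by a smooth function
compactly supported off $\Delta_0$, and freeze all arguments except those of
the $i$th heavy particle. We obtain a bounded $d_i$--linear form $\psi$ on
$L^p$, supported on the diagonal. Divide $S^1$ into $\nu$ equal intervals.
Their indicator functions can be approximated in $L^p$ by smooth functions
supported in the interiors. So $\psi$ vanishes on a tuple of these indicator
functions unless all the intervals are the same. Evaluating $\psi$ on fixed
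dyadic step functions and refining the subdivision, we find that the value is
$O(\nu^{1-d_i/p})$. Hence $\psi=0$ if $d_i>p$. Thus all symbols are finite,
and (c) follows from (a).
\end{proof}

\begin{thebibliography}{EGW}
\bibitem[Ai]{Ai} L.~Aizenberg, {\sl Carleman's formulas in complex analysis},
Kluwer, Dordrecht, 1993.
\bibitem[An]{An} D.W.~Anderson, A generalization of the Eilenberg--Moore
spectral sequence, Bull. Amer. Math. Soc. 78 (1972), 784--786.
\bibitem[B]{B} R.~Bott, Homogeneous vector bundles, Ann. of Math. 66 (1957),
203--248.
\bibitem[BK]{BK} A.K.~Bousfield, D.M.~Kan, {\sl Homotopy limits, completions
and localizations}, Lecture Notes in Math. 304, Springer, Berlin, 1972.
\bibitem[Cr]{Cr} M.~Crainic, On the perturbation lemma, and deformations,
arXiv:math/0403266.
\bibitem[EGW]{EGW} M.~Eastwood, S.~Gindikin, H.-W.~Wong, Holomorphic
realization of $\overline\partial$--cohomology and constructions of
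representations, J. Geom. Phys. 17 (1995), 231--244.
\bibitem[GF]{GF} I.M.~Gelfand, D.B.~Fuks, Cohomologies of the Lie algebra of
tangent vector fields of a smooth manifold, Funct. Anal. Appl. 3 (1969),
194--210.
\bibitem[KKK]{KKK} M.~Kashiwara, T.~Kawai, T.~Kimura, {\sl Foundations of
algebraic analysis}, Princeton University Press, Princeton, 1986.
\bibitem[L1]{L1} L.~Lempert, Analytic cohomology groups of infinite
dimensional complex manifolds, arXiv:1312.7327.
\bibitem[L2]{L2} L.~Lempert, Representing analytic cohomology groups of
complex manifolds, arXiv:1312.7775.
\bibitem[LP]{LP} L.~Lempert, I.~Patyi, Analytic sheaves in Banach spaces,
Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 453--486.
\bibitem[LS]{LS} L.~Lempert, E.~Szab\'o, Rationally connected varieties and
loop spaces, arXiv:math/0507449.
\bibitem[LZ]{LZ} L.~Lempert, N.~Zhang, Dolbeault cohomology of a loop space,
Acta Math. 193 (2004), 241--268.
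\bibitem[P]{P} I.~Patyi, Plurisubharmonic domination in Banach spaces,
Adv. Math. 227 (2011), 245--252.
\bibitem[V]{V} V.A.~Vassiliev, {\sl Complements of discriminants of smooth
maps: topology and applications}, Amer. Math. Soc., Providence, 1992.
\bibitem[W]{W} M.~Weiss, Embeddings from the point of view of immersion
theory I, Geom. Topol. 3 (1999), 67--101.
\bibitem[Z]{Z} N.~Zhang, The Picard group of the loop space of the Riemann
sphere, arXiv:math/0602667.
\end{thebibliography}
\end{document}
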